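# A Short Proof of the Time Bounds for Approximate Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

Mettu and Plaxton showed that successive sampling summarizes a metric $k$-median instance at a cost within a constant factor of optimal, with high probability. They deduced a constant-factor approximation algorithm that runs in $O(n(k+\log n)+k^2\log^2 n)$ time when weights and distances are polynomially bounded. We give a short proof of both results. The sampling theorem follows from one union bound and one deterministic observation: for any threshold, the first round whose radius exceeds the threshold accounts for all points assigned beyond it. The same proof covers a variant that samples uniformly and ranks points by weighted distance. This variant handles arbitrary weights in a single run, so the reduction to uniform weights disappears, along with the $k^2\log^2 n$ term and the assumption on the weights.

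## 1 Introduction

A common way to cluster a large data set is to replace it by a small weighted summary and then run a slower algorithm on the summary. For the $k$-median objective, Mettu and Plaxton [8] build such a summary by *successive sampling*. Each round draws a few random points and discards the part of the input that they serve best, and the next round works on what is left.

The procedure is easier to describe than to analyze. It is not hard to compare one round with an optimal solution. But the sets on which the rounds operate are nested, so adding these comparisons may charge the same point many times. In this paper we avoid adding over rounds. We fix a distance threshold and bound the weight of the points assigned beyond it, which requires looking at only one round. Integrating over the threshold then bounds the cost.

### 1.1 Comparison to the Original Proof

The proof in [8] has three parts, and we simplify each of them.

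- Three lemmas analyze a single round, by way of unweighted and weighted balls-and-bins experiments and an auxiliary radius. We use one union bound (Lemma 3.1).
- Six lemmas bound the algorithm's cost from above and the optimal cost from below. They split the rounds into residue classes and use geometric decay to construct disjoint sets to charge. We use a few lines about a single round (Lemma 3.2), with no charging and no appeal to decay.
- The $k$-median algorithm is first built for uniform weights. It is then run on each power-of-two weight class, and the results are clustered again. We sample once and cluster once, whatever the weights (Section 4).

### 1.2 Our Results

Theorem 1 contains the sampling theorem of Mettu and Plaxton [8, Theorem 1] at full strength. It applies to their procedure with their sample size, for arbitrary weights and every discarded fraction $\beta\in(0,1)$, and it holds with high probability. The approximation factor can be any constant greater than $2/(1-\beta)$. The proof uses no outside result.

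Theorem 2 gives a randomized constant-factor approximation algorithm for $k$-median that runs in $O(n(k+\log n))$ time for polynomially bounded distances and arbitrary weights. This implies the main result of [8]. It also extends the range in which the running time is $O(nk)$ from $\log n\le k\le n/\log^2 n$ to all $k\ge\log n$. As in [8], the summary is clustered by a known quadratic-time algorithm, which is the only result we import (Fact 4.1). The $\Omega(nk)$ lower bound announced in [8] is a separate result that we do not revisit.

### 1.3 Problem Definitions

The input consists of a set $U$ of $n\ge2$ points, a metric $d$ on $U$, nonnegative weights $w(x)$, and an integer $k$ with $1\le k\le n$. A *configuration* is a nonempty set $X\subseteq U$, and it is a *$k$-configuration* if $|X|\le k$. An *assignment* is a map $\sigma:U\to U$. Writing $d(x,X)=\min_{y\in X}d(x,y)$, we define their costs by

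$$
cost(X)=\sum_{x\in U}w(x)\,d(x,X),\qquad c(\sigma)=\sum_{x\in U}w(x)\,d(x,\sigma(x)).
$$

The least cost of a $k$-configuration is $OPT_k$. For a function $p$ on $U$, we write $p(V)=\sum_{x\in V}p(x)$, and we abbreviate $p(\{x\in U: f(x)>r\})$ to $p\{f>r\}$.

Logarithms are binary. Let $k'=\max\{k,\lceil\log n\rceil\}$, and let $r_d=1+\lfloor\log R_d\rfloor$, where $R_d$ is the ratio of the largest distance to the smallest nonzero distance. Distances are *polynomially bounded* if $r_d=O(\log n)$. Distance queries, arithmetic operations and uniform random choices take unit time. *With high probability* means with probability at least $1-n^{-\xi}$, where $\xi>0$ is any prescribed constant; the constants in the algorithm may depend on $\xi$.

### 1.4 Previous Work

Later uses of successive sampling build on the analysis of [8]. Chen, Sadeqi Azer and Zhang [2] adapt its balls-and-bins lemma and its residue-class accounting to clustering with outliers. Bhattacharya *et al.* [1] use the same auxiliary radii in a dynamic setting.

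A second line of analysis begins with Thorup [10], whose sampling procedure gives a factor of $2+\varepsilon$ using $O(\varepsilon^{-1}k\log^2 n)$ centers. Its key observation is that a point is well served once some sample is at least as close to the point's optimal center as the point itself is. The remaining points are then charged to well-served ones. Ene, Im and Moseley [4] give a high-probability version, which bounds each optimal cluster separately and uses $\Omega(k\log n)$ samples per round. The geometric step of Lemma 3.1 is taken from this line of work. We bound all clusters together, which gives the sample size $O(k+\log n)$ that the theorem requires, and we do not need to charge points to one another.

Feldman *et al.* [5] study a related sample-and-discard scheme for flats. Feldman and Langberg [6] extend it to abstract cost functions, using robust medians and $\varepsilon$-approximations of range spaces, and obtain among other things a fast algorithm for metric $k$-median. They discard the functions of smallest value, and our ranking by weighted distance is that rule applied to the functions $w(x)d(x,\cdot)$. Lemma 4.2 is due to Guha *et al.* [7], and we include its proof for completeness.

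Our contribution is the analysis: the threshold argument of Lemma 3.2, the joint count in Lemma 3.1, and the observation that together they make weight classes unnecessary.

## 2 Successive Sampling

The weight of a point can affect either how likely the point is to be sampled or how early it is discarded. To treat both options at once, we fix a factorization

$$
w(x)=p(x)\,q(x),\qquad p(x)>0,\quad q(x)\ge0,
$$

and call $p(V)$ the *mass* of a set $V$. Only two choices matter.

- With $p=w$ and $q=1$, the algorithm below is that of [8, Section 2.1], where weights are assumed positive without loss of generality.
- With $p=1$ and $q=w$, it is the variant used in Section 4.

### 2.1 Algorithm

Fix constants $\alpha\ge1$ and $0<\beta<1$, and put $s=\lfloor\alpha k'\rfloor$. Start with $U_0=U$. For $i=0,1,\ldots$, as long as $|U_i|>s$, perform round $i$:

- Form $S_i$ by $s$ independent draws from $U_i$, each with probability proportional to $p$.
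- Give each $x\in U_i$ the *score* $q(x)\,d(x,S_i)$.
- Find the least $\nu_i$ such that the points of $U_i$ with score at most $\nu_i$ have mass at least $\beta p(U_i)$. Call the set of these points $C_i$.
- For each $x\in C_i$, let $\sigma(x)$ be any $y\in S_i$ with $q(x)\,d(x,y)\le\nu_i$, for instance a nearest one.
- Put $U_{i+1}=U_i\setminus C_i$.

Each $C_i$ is nonempty, so the number of rounds $t$ is at most $n$. We finish by setting $\sigma(x)=x$ on $U_t$. Thus $|\sigma(U)|\le s(t+1)$.

Round $i$ takes $O(s|U_i|)$ time, even if $\nu_i$ is found by sorting, because $s\ge\log n$. Also $p(U_{i+1})\le(1-\beta)p(U_i)$. Hence, if every point has mass at least 1 and $t\ge1$, then $s<p(U_{t-1})\le(1-\beta)^{t-1}p(U)$, and so

$$
t\le 1+\log_{1/(1-\beta)}\frac{p(U)}{s}. \tag{1}
$$

## 3 Analysis of Successive Sampling

Throughout this section we fix an optimal $k$-configuration $X$ and a constant $\varepsilon$ with $0<\varepsilon<1-\beta$. A point $x\in U_i$ is *bad in round $i$* if

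$$
d(x,S_i)>2\,d(x,X).
$$

Round $i$ *succeeds* if its bad points have mass at most $\varepsilon p(U_i)$. We also define

$$
f(x)=q(x)\,d(x,X),\qquad g(x)=q(x)\,d(x,\sigma(x)),
$$

so that $OPT_k=\sum_x p(x)f(x)$ and $c(\sigma)=\sum_x p(x)g(x)$. We first derive the theorem from the lemmas of Sections 3.1 and 3.2.

**Theorem 1** *Let $\xi>0$ and $\alpha\ge1+2(\xi+3)/\varepsilon$. With probability at least $1-n^{-\xi}$,*

$$
c(\sigma)\le\frac{2}{1-\beta-\varepsilon}\,OPT_k .
$$

*In particular, with high probability $c(\sigma)=O(cost(Y))$ for all $k$-configurations $Y$ simultaneously.*

*Proof:* We have $s\ge(\alpha-1)k'$, so $\varepsilon s/2\ge(\xi+3)k'$. There are at most $n$ rounds, so by Lemma 3.1 the probability that some round fails is at most $n\,4^k e^{-(\xi+3)k'}<n^{-\xi}$. If no round fails, Lemma 3.2 gives

$$
c(\sigma)=2\int_0^\infty p\{g>2r\}\,dr\le\frac{2}{1-\beta-\varepsilon}\int_0^\infty p\{f>r\}\,dr=\frac{2}{1-\beta-\varepsilon}\,OPT_k .
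$$

∎

### 3.1 Analysis of a Single Round

Within each optimal cluster, the bad points lie closer to the center than every sample from that cluster. If they have large mass, the sample must therefore have missed one of a small number of fixed sets of large mass.

**Lemma 3.1** *Conditioned on any outcome of the earlier rounds, round $i$ fails with probability at most $4^k e^{-\varepsilon s/2}$.*

*Proof:* The conditioning fixes $U_i$. Scale $p$ so that $p(U_i)=1$. Partition $U_i$ into $k$ lists, some possibly empty, by sending each point to a nearest center in $X$. Sort each list by increasing distance from its center, breaking all ties before the sample is drawn. If a sample $y$ appears no later than $x$ in the list of center $z$, then

$$
d(x,S_i)\le d(x,z)+d(z,y)\le2\,d(x,z)=2\,d(x,X).
$$

So the bad points of list $j$ all lie in its longest prefix that avoids $S_i$. Let $m_j$ be the mass of this prefix, and let $\delta=\varepsilon/(2k)$.

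If the round fails, then $\sum_j m_j>2k\delta$, and hence $\sum_j\lfloor m_j/\delta\rfloor>k$. There are then nonnegative integers $a_1,\ldots,a_k$ with sum $k$ such that

$$
m_j\ge a_j\delta\quad\text{for all } j. \tag{2}
$$

Now fix one of the $\binom{2k-1}{k}\le4^k$ nonnegative integer vectors $(a_1,\ldots,a_k)$ with sum $k$. For (2) to hold, each list $j$ must have a prefix of mass at least $a_j\delta$, and $S_i$ must avoid the shortest such prefix. These shortest prefixes do not depend on $S_i$. They are disjoint, and their total mass is at least $k\delta=\varepsilon/2$. Thus (2) has probability at most $(1-\varepsilon/2)^s\le e^{-\varepsilon s/2}$. Summing over the vectors proves the lemma. ∎

### 3.2 A Threshold Bound on Cost

The rest of the analysis is deterministic.

**Lemma 3.2** *If every round succeeds, then for all $r\ge0$,*

$$
(1-\beta-\varepsilon)\,p\{g>2r\}\le p\{f>r\}.
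$$

*Proof:* Let $i$ be the first round with $\nu_i>2r$. (If there is none, then $g\le2r$ everywhere and the claim is trivial.) Points discarded before round $i$ have $g\le2r$, so $p\{g>2r\}\le p(U_i)$.

By the minimality of $\nu_i$, the points of $U_i$ with score at most $2r$ have mass less than $\beta p(U_i)$. The bad points have mass at most $\varepsilon p(U_i)$. Every other point $x\in U_i$ satisfies

$$
2r<q(x)\,d(x,S_i)\le2f(x).
$$

Therefore $p\{f>r\}\ge(1-\beta-\varepsilon)\,p(U_i)$. ∎

## 4 Arbitrary Weights

With $p=w$, a round discards a constant fraction of the weight but possibly very few points. The resulting loss of time is the reason for the weight classes in [8]. With $p=1$, a round discards a constant fraction of the points, and Theorem 1 applies equally well. It remains only to reduce the summary to $k$ centers, for which we use the same subroutine as [8].

**Fact 4.1 (the online median algorithm [9])** *There are a constant $a\ge1$ and a deterministic algorithm that, given $k$ and an $m$-point metric space with nonnegative weights, returns a $k$-configuration of cost at most $a$ times optimal in $O(m^2+m\,r_d)$ time.*

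The $k$-median algorithm has three steps.

- Compute $\sigma$ by successive sampling with $p=1$, $q=w$ and $\beta=1/2$, taking $\alpha=1+8(\xi+3)$.
- Let $W=\sigma(U)$, and give each $y\in W$ the weight $w(\sigma^{-1}(y))$.
- Apply Fact 4.1 to this weighted instance and return its output $Z$. (If $|W|\le k$, return $Z=W$.)

**Lemma 4.2 (Guha *et al.* [7])** *The output satisfies $cost(Z)\le c(\sigma)+2a\,(OPT_k+c(\sigma))$.*

*Proof:* For a configuration $Y\subseteq U$, let $cost'(Y)=\sum_{x\in U}w(x)\,d(\sigma(x),Y)$. For $Y\subseteq W$, this is the objective function of the instance on $W$. By the triangle inequality, $|cost(Y)-cost'(Y)|\le c(\sigma)$ for every $Y$.

Let $X$ be optimal for $U$, and form $X'\subseteq W$ by moving each $z\in X$ to a nearest point $z'\in W$. For $y\in W$ we have $d(y,z')\le d(y,z)+d(z,z')\le2\,d(y,z)$, so $cost'(X')\le2\,cost'(X)$. Hence

$$
cost(Z)-c(\sigma)\le cost'(Z)\le a\,cost'(X')\le2a\,cost'(X)\le2a\,(OPT_k+c(\sigma)).
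$$

∎

**Theorem 2** *For arbitrary nonnegative weights, the algorithm returns a $k$-configuration of cost at most $(8+18a)\,OPT_k$ with probability at least $1-n^{-\xi}$. It always runs in time*

$$
O\big((n+r_d\log(2n/k))\,k'\big).
$$

*For polynomially bounded distances, this is $O(n(k+\log n))$.*

*Proof:* Theorem 1 with $\varepsilon=1/4$ gives $c(\sigma)\le8\,OPT_k$ with the stated probability, and Lemma 4.2 then bounds $cost(Z)$.

Since $|U_i|\le n/2^i$, the first two steps take $O(ns)=O(nk')$ time. Let $m=|W|$. If $n\le s$, then $m=n$. Otherwise (1) gives $m\le s(2+\log(n/s))$. In both cases $m=O(k'\log(2n/k))$. In both cases we also have $m^2=O(ns)$, because $(2+\log u)^2=O(u)$ for $u\ge1$. Passing to a subset does not increase $r_d$, so the last step takes $O(nk'+r_dk'\log(2n/k))$ time. Finally, if $r_d=O(\log n)$, then $r_d\log(2n/k)=O(\log^2 n)=O(n)$. ∎

(Remark: The extension to the $k$-means objective noted in [8] needs only a change of constants. Suppose that the triangle inequality holds up to a factor $\lambda$, as it does for squared distances with $\lambda=2$. In Section 3, replace $2\,d(x,X)$, $2f$ and $2r$ by $2\lambda\,d(x,X)$, $2\lambda f$ and $2\lambda r$. The factor in Theorem 1 becomes $2\lambda/(1-\beta-\varepsilon)$. Each of the three uses of the triangle inequality in Lemma 4.2 loses a factor of $\lambda$. The algorithm of Fact 4.1 remains a constant-factor approximation for squared distances [9]; see also [3].)

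## 5 Concluding Remarks

We have derived the guarantee for successive sampling from two facts. In each round, most points are served within twice their optimal distance, and for each threshold only one round matters. The first fact is a comparison made point by point, so it survives multiplication by the weights. This is why uniform sampling suffices for weighted inputs. Taking $\beta$ and $\varepsilon$ to be small constants, the same proof yields, with high probability, a summary of $O(k'\log(2n/k))$ points whose cost is within any fixed factor greater than 2 of optimal.

## References

[1] S. Bhattacharya, M. Costa, S. Lattanzi, and N. Parotsidis. Fully dynamic $k$-clustering in $\tilde O(k)$ update time. In *NeurIPS*, 2023. arXiv:2310.17420.

[2] J. Chen, E. Sadeqi Azer, and Q. Zhang. A practical algorithm for distributed clustering and outlier detection. In *NeurIPS*, 2018. arXiv:1805.09495.

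[3] M. Dupré la Tour and D. Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217.

[4] A. Ene, S. Im, and B. Moseley. Fast clustering using MapReduce. In *KDD*, 2011. arXiv:1109.1579.

[5] D. Feldman, A. Fiat, D. Segev, and M. Sharir. Bi-criteria linear-time approximations for generalized $k$-mean/median/center. In *SoCG*, 2007.

[6] D. Feldman and M. Langberg. A unified framework for approximating and clustering data. In *STOC*, 2011. arXiv:1106.1379.

[7] S. Guha, N. Mishra, R. Motwani, and L. O'Callaghan. Clustering data streams. In *FOCS*, 2000.

[8] R. R. Mettu and C. G. Plaxton. Optimal time bounds for approximate clustering. In *UAI*, 2002. arXiv:1301.0587.

[9] R. R. Mettu and C. G. Plaxton. The online median problem. *SIAM Journal on Computing*, 32(3):816–832, 2003.

[10] M. Thorup. Quick $k$-median, $k$-center, and facility location for sparse graphs. *SIAM Journal on Computing*, 34(2):405–432, 2005.
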